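\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ass}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}}

\title{Globally Optimal Tests with Many Weak Instruments and Heteroskedasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a power envelope for tests of the structural coefficient in a heteroskedastic IV regression with many instruments. It applies to every test that controls size, at all first stages outside a set of vanishing measure, and over the whole range of strong identification. A weighted leave-one-out LM test controls size under arbitrary heteroskedasticity and arbitrarily weak identification, and it attains the envelope when the error distributions can be learned from a small pilot sample. The one exception is non-Gaussian errors under Bekker asymptotics, where we prove only maximin optimality. This answers a question of Lim, Wang, and Zhang (2024), whose test is optimal among functions of two jackknife statistics but can be arbitrarily inefficient otherwise. We also show that no test attains the envelope for all variance sequences, and we compute the exact worst-case loss when the structural variances range over an interval.
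\end{abstract}

\section{Introduction}

Judge designs, interacted quarter-of-birth dummies, and shift-share designs produce many instruments, each carrying little information. Several jackknife tests remain valid in such settings when the errors are heteroskedastic and identification is weak. Much less is known about how powerful a valid test can be. Lim, Wang, and Zhang (2024), henceforth LWZ, extend the conditional linear combination (CLC) test of Andrews (2016) to this problem. Their Theorem 4.2 shows that, under strong identification, the CLC test is asymptotically uniformly most powerful among sign-invariant or unbiased functions of the jackknife Anderson--Rubin (AR) and Lagrange multiplier (LM) statistics. In a footnote to their introduction they ask for a test that is optimal without the restriction to these two statistics.

This paper answers the question in three parts.
\begin{enumerate}
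\item We bound the power of \emph{all} valid tests (Theorem \ref{thm:env}). The bound has the form of Chamberlain's (1987) information $\sum_i\Pi_i^2/\sigma_i^2$, with the first stage $\Pi_i$ replaced by its best prediction from the other observations. It holds at almost every first stage, which is stronger than a bound on average power.
\item We construct a weighted leave-one-out LM (WLM) test. It controls size whatever the weights, the heteroskedasticity, and the strength of identification (Theorem \ref{thm:size}). It attains the bound when the weights are consistent, at any rate (Theorem \ref{thm:opt}). With Gaussian errors, this covers unrestricted judge-specific covariance matrices when caseloads grow, and covariance matrices that are continuous functions of a bounded covariate.
\item The strongest conceivable statement, that one test is optimal under every pattern of heteroskedasticity, is false. If the structural variances range freely over $[\underline\sigma^2,\overline\sigma^2]$, the best worst-case efficiency is exactly $4\underline\sigma^2\overline\sigma^2/(\underline\sigma^2+\overline\sigma^2)^2$ (Theorem \ref{thm:imp}).
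\end{enumerate}
Table \ref{tab:sum} lists the optimality results. They leave out one case: non-Gaussian errors when the number of instruments $K$ and the concentration parameter are both proportional to the sample size $n$. There our upper bound holds and our test is maximin over error laws with given covariances, but we do not determine the exact envelope. We claim no optimality under weak identification.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Test & Competitors & Errors & Strength\\
\midrule
CLC & functions of jackknife AR and LM & general & $\sqrt K\ll\|\Pi\|^2\lesssim K$\\
WLM, linear pilot & all valid tests & Gaussian (maximin otherwise) & $\sqrt K\ll\|\Pi\|^2\lesssim n$\\
WLM, score pilot & all valid tests & smooth, non-Gaussian & $\sqrt K\ll\|\Pi\|^2\ll n$\\
\bottomrule
\end{tabular}
\caption{Optimality against local alternatives in balanced designs. Two-sided comparisons are among unbiased tests.}
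\label{tab:sum}
\end{table}

\textbf{Relation to the literature.} The first related strand concerns robust inference with many instruments: Chao et al.\ (2012), Hausman et al.\ (2012), Crudu, Mellace, and S\'andor (2021, 2026), Mikusheva and Sun (2022), and Matsushita and Otsu (2024). The optimality results that have followed LWZ also fix a short list of statistics. Yap (2024) considers functions of three jackknife statistics under heterogeneous effects, and Dou et al.\ (2025) add a Wald statistic based on a few instruments. The form of our statistic is closest to that of Navjeevan (2023). Following Kleibergen (2002), he removes the structural error from the regressor with an observation-specific slope, and he then uses a jackknife ridge first stage, as in Hansen and Kozbur (2014). We derive the weights and the shrinkage that make such a statistic globally optimal.

The second strand concerns efficiency. Hahn (2002), Chioda and Jansson (2009), Anderson, Kunitomo, and Matsushita (2010), and Koles\'ar (2018) study it under homoskedasticity. Bekker and van der Ploeg (2005), Newey and Windmeijer (2009), and Kunitomo (2012) obtain efficiency results under heteroskedasticity for particular classes of estimators. Cattaneo, Crump, and Jansson (2012) and S\o lvsten (2020) exploit non-Gaussian i.i.d.\ errors. We borrow the Gaussian measure on first stages from Chamberlain and Imbens (2004), the vanishing pilot sample from Bickel (1982), and the score estimator from Cox (1985). Our upper bound splits a shift between two independent summands, as in the proof of Stam's (1959) inequality.

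\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_p$ for the $\ell_p$ norm. Constants $0<c<C<\infty$ do not depend on $n$ or $i$. Fix $\alpha\in(0,1/2)$, let $\Phi$ be the standard normal distribution function, and put $z_\alpha=\Phi^{-1}(1-\alpha)$. The one- and two-sided Gaussian power functions are
\[
\Pow_1(h)=\Phi(|h|-z_\alpha),\qquad \Pow_2(h)=\Phi(|h|-z_{\alpha/2})+\Phi(-|h|-z_{\alpha/2}).
\]

\section{Setup and the Power Envelope}

We work in the model of LWZ, with nonrandom instruments $Z\in\mathbb R^{n\times K}$ of rank $K$ and no controls:
\begin{equation}
Y_i=X_i\beta+e_i,\qquad X_i=\Pi_i+V_i,\qquad i=1,\dots,n.
\end{equation}
As in their paper, $\Pi_i=\E X_i$ need not be linear in $Z_i$. The null hypothesis is $\beta=\beta_0$. Put $\Delta=\beta-\beta_0$ and $y_i=Y_i-X_i\beta_0=e_i+\Delta X_i$. Let $P$ be the projection on the columns of $Z$ and $p_n=\max_iP_{ii}$. All quantities may depend on $n$.

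\begin{ass}\label{a:model}
(i) $K\to\infty$ and $p_n\le\delta<1$ for a constant $\delta$. The pairs $(e_i,V_i)$ are independent with mean zero, $\E e_i^4+\E V_i^4\le C$, and their covariance matrices have eigenvalues at least $c$. (ii) $\sum_iP_{ii}\Pi_i^4\le CK$.
\end{ass}

Part (ii) holds if the $\Pi_i$ are bounded. A sequence of data generating processes is \emph{local} if it satisfies Assumption \ref{a:model}, $|\Delta|(1+\|\Pi\|_\infty)\to0$, and $\Delta^2\|\Pi\|^2=o(\sqrt K)$. A sequence of tests $\phi_n$ is \emph{valid} if $\limsup\E\phi_n\le\alpha$ along every sequence that satisfies Assumption \ref{a:model} with $\Delta=0$. Equivalently, it controls size uniformly for each choice of the constants. It is \emph{unbiased} if also $\liminf\E\phi_n\ge\alpha$ along every local sequence.

To say ``almost every first stage'' we need a measure. We use the Gaussian measure that treats all directions in the span of the instruments alike.

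\begin{ass}\label{a:prior}
$\Pi\sim\nu_n=\N(0,\tau P)$ independently of the errors, where $\tau\sqrt K\to\infty$ and $\tau p_n\le C$.
\end{ass}

Under $\nu_n$ the concentration parameter $\|\Pi\|^2$ is $\tau K(1+o_P(1))$, so $\tau\sqrt K\to\infty$ is strong identification in the sense of LWZ. If $p_n\asymp K/n$, the second condition allows $\|\Pi\|^2$ to be as large as $n$. LWZ verify the consistency of their variance estimators when $\|\Pi\|^2=o(K)$, that is, when $\tau\to0$. We write $\lambda=\tau/(1+\tau)$ and let $\E_\Pi$ denote expectation given $\Pi$.

\begin{ass}\label{a:qmd}
Given $e_i$, the error $V_i$ has a positive density $f_i(\cdot|e_i)$. There are $\psi_i=\psi_i(e_i,V_i)$ with $\E\psi_i^4\le C$ such that, uniformly in $i$ and $n$,
\[
\E\Big[\big\{f_i(V_i-t|e_i)/f_i(V_i|e_i)\big\}^{1/2}-1-t\psi_i/2\Big]^2=o(t^2)\quad\text{as }t\to0.
\]
\end{ass}

No smoothness is required of the law of $e_i$. Define
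\[
\sigma_i^2=\E e_i^2,\qquad \rho_i=\E e_iV_i/\sigma_i^2,\qquad s_i^2=\E(V_i-\rho_ie_i)^2,\qquad J_i=\E\psi_i^2 .
\]
Differentiability in quadratic mean gives $\E[\psi_i|e_i]=0$ and $\E\psi_iV_i=1$. Hence $J_i\ge1/s_i^2$, with equality for Gaussian errors. For a positive diagonal matrix $S=\diag(S_i)$, let
\begin{equation}\label{eq:info}
v_i(S)=\tau^2P_{i,-i}\big(\tau P_{-i,-i}+S_{-i,-i}\big)^{-1}P_{-i,i},\qquad
\I(S)=\sum_i\frac{v_i(S)}{\sigma_i^2},\qquad \I^*=\I\big(\diag(1/J_i)\big),
\end{equation}
where the subscript $-i$ deletes coordinate $i$. If each $\Pi_j$ is observed with independent $\N(0,S_j)$ noise, then $v_i(S)$ is the variance of the posterior mean of $\Pi_i$ given the observations $j\ne i$.

\begin{thm}\label{thm:env}
Suppose Assumptions \ref{a:model}(i), \ref{a:prior}, and \ref{a:qmd} hold and $\Delta\sqrt{\I^*}\to h\in\mathbb R\setminus\{0\}$. For every valid $\phi_n$ and every $\eta>0$,
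\[
\nu_n\{\Pi:\E_\Pi\phi_n>\Pow_1(h)+\eta\}\to0 .
\]
If $\phi_n$ is also unbiased, the same holds with $\Pow_2$ in place of $\Pow_1$.
\end{thm}

We make three comments. First, $\phi_n$ may be any function of the data, and it may be designed with knowledge of $\tau$, $\Delta$, and the error laws under the alternative. When $\tau$ is bounded, an exceptional set is unavoidable, because a test that happens to use the true $\Pi$ as its instrument does better at that $\Pi$.

Second, the bound contains the classical ones. If $\tau\to\infty$, then $\I^*\sim\tau\sum_iP_{ii}/\sigma_i^2$, which is Chamberlain's bound. With homoskedastic Gaussian errors and judges with equal caseloads,
\[
\frac1{\I^*}=\frac{\sigma^2}{\tau K}\Big(1+\frac{s^2}{\tau(1-K/n)}\Big),
\]
which is the variance of LIML in Bekker (1994). If $\tau\to0$, then $\I^*\sim\tau^2\sum_{i\ne j}P_{ij}^2J_j/\sigma_i^2$.

Third, the proof uses validity only against null hypotheses whose first stage is $\Pi_i(1+O(\Delta))$. Such a first stage need not lie exactly in the span of $Z$. The theorem therefore does not cover tests whose validity depends on exact linearity of the first stage.

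\section{A Weighted Leave-One-Out Test}

Let $Z_0$ be an $n\times K$ matrix whose columns are an orthonormal basis of the span of $Z$. For $\lambda\in[0,1]$ and a positive diagonal $S$, define $N=N(\lambda,S)$ and $B=B(\lambda,S)$ by
\begin{equation}\label{eq:B}
N=Z_0\big\{(1-\lambda)I+\lambda Z_0^\top S^{-1}Z_0\big\}^{-1}Z_0^\top,\qquad
B_{ij}=\frac{N_{ij}/S_j}{1-\lambda N_{ii}/S_i}\,1\{i\ne j\}.
\end{equation}
The matrix $\lambda B$ produces the leave-one-out posterior means described after \eqref{eq:info}.

Place each observation in a pilot sample $\J$ independently with probability $\epsilon_n\to0$. Fix a constant $L\ge1$. A \emph{pilot} is any rule that uses $Z$, any fixed covariates, and $\{(y_j,X_j):j\in\J\}$ to produce $\hat\lambda\in[0,1]$, numbers $\hat\sigma_i^2,\hat S_i\in[1/L,L]$, and functions $\hat g_i$ with
\[
|\hat g_i(0,0)|\le L,\qquad |\hat g_i(y,x)-\hat g_i(y',x')|\le L(|y-y'|+|x-x'|).
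\]
The pilot is \emph{linear} if $\hat g_i(y,x)=x-\hat\rho_iy$. Put
\[
A_{ij}=\frac{B_{ij}(\hat\lambda,\hat S)}{\hat\sigma_i^2}1\{i,j\notin\J\},\qquad G_j=\hat g_j(y_j,X_j),\qquad m_i=\chi\Big(\sum_jA_{ij}G_j\Big),
\]
where $\chi$ clips its argument to $[-K^{1/3},K^{1/3}]$. The statistic is
\begin{equation}\label{eq:WLM}
WLM=\frac{\sum_iy_im_i}{\max(\hat\Omega,K/\log K)^{1/2}},\qquad
\hat\Omega=\sum_iy_i^2m_i^2+\sum_{i\ne j}A_{ij}A_{ji}\,y_iG_i\,y_jG_j .
\end{equation}
The tests are $\phi_{1,n}=1\{WLM>z_\alpha\}$, directed against $\beta>\beta_0$, and $\phi_{2,n}=1\{|WLM|>z_{\alpha/2}\}$. Clipping removes the need for a Lindeberg condition on $\Pi$. The second term of $\hat\Omega$ protects size when the pilot is wrong.

We give two pilots. Both start from a partition of the observations into known cells. Let $\av_i$ denote the average over pilot observations $j$ in the cell of $i$. Every estimate is clipped to a fixed interval, and an empty average is given an arbitrary value. Both pilots use $\hat\sigma_i^2=\av_i(y_j^2)$ and $\hat\lambda=\hat\tau/(1+\hat\tau)$, where
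\[
\hat\tau=\max\Big\{0,\ \sum_{i,j\in\J,\,i\ne j}P_{ij}X_iX_j\Big/\Big(\epsilon_n^2\sum_{i\ne j}P_{ij}^2\Big)\Big\}.
\]

The \emph{linear cell pilot} sets $\hat\rho_i=\av_i(y_jX_j)/\hat\sigma_i^2$ and $\hat S_i=\av_i(X_j^2-\hat\tau P_{jj})-\hat\rho_i^2\hat\sigma_i^2$.

For the \emph{score pilot}, fix $L_0$ and let $\mathcal K$ be the class of functions $k(y,x)$ for which $|k(0,0)|$, $\sup\|\nabla k\|$, and the Lipschitz constant of $\nabla k$ are at most $L_0$. Split $\J$ at random into two halves. In each cell, let $\hat\psi$ minimize the first-half average of $k^2-2\partial_xk$ over $\mathcal K$, and let $\hat J$ be the first-half average of $\hat\psi^2$. Set $\hat S_i=1/\hat J$, and let $\hat g_i$ be $\hat\psi/\hat J$ minus its second-half average.

\section{Asymptotic Properties}

Let $\E^*$ denote expectation given $\Pi$ and the pilot sample. For $i\notin\J$ put $\mu_i=\E^*G_i$ and $\xi_i=G_i-\mu_i$. We begin with size, which needs no assumption on identification or on the accuracy of the pilot.

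\begin{thm}\label{thm:size}
For every pilot, $\phi_{1,n}$ and $\phi_{2,n}$ are valid. If the pilot is linear, their null rejection probabilities converge to $\alpha$ and $\phi_{2,n}$ is unbiased. The last two conclusions hold for any pilot along sequences on which the conditional covariance matrices of $(y_i,G_i)$, $i\notin\J$, have eigenvalues at least $c$ with probability tending to one.
\end{thm}

For power we need the pilot to be consistent on average. Write $\|a\|_P=K^{-1}\sum_iP_{ii}|a_i|$.

\begin{ass}\label{a:pilot}
Either $\xi_i^\circ=V_i-\rho_ie_i$ for all $i$ (the linear target), or Assumption \ref{a:qmd} holds and $\xi_i^\circ=\psi_i/J_i$ for all $i$ (the score target). With $S_i=\E(\xi_i^\circ)^2$, each of the following is $o_P(1)$:
\[
\hat\lambda-\lambda,\quad \|\hat\sigma^2-\sigma^2\|_P,\quad \frac1{\tau K}\sum_{i\notin\J}(\mu_i-\Pi_i)^2,\quad (1-\lambda)\|\hat S-S\|_P,\quad \frac{1-\lambda}K\sum_{i\notin\J}P_{ii}\E^*(\xi_i-\xi_i^\circ)^2 .
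\]
\end{ass}

\begin{thm}\label{thm:opt}
Suppose Assumptions \ref{a:model}(i), \ref{a:prior}, and \ref{a:pilot} hold and $\Delta\sqrt{\I(S)}\to h\in(0,\infty)$.
\begin{enumerate}
\item[(i)] For $l=1,2$, $\E_\Pi\phi_{l,n}\to\Pow_l(h)$ in $\nu_n$-probability.
\item[(ii)] Suppose also that Assumption \ref{a:qmd} holds, and that the target is the score, or the errors are Gaussian, or $\tau\to\infty$. Then for every valid $\phi_n$ and every $\eta>0$,
\[
\nu_n\{\Pi:\E_\Pi\phi_n>\E_\Pi\phi_{1,n}+\eta\}\to0.
\]
If $\phi_n$ is also unbiased, the same holds with $\phi_{2,n}$ in place of $\phi_{1,n}$.
\end{enumerate}
For $h<0$, the same statements hold once the direction of $\phi_{1,n}$ is reversed.
\end{thm}

\begin{lem}\label{lem:pilot}
Suppose Assumptions \ref{a:model}(i) and \ref{a:prior} hold, $\Delta\to0$, and $\epsilon_n\sqrt K\to\infty$. Suppose the clipping intervals contain fixed neighborhoods of the quantities being estimated.
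\begin{enumerate}
\item[(i)] Suppose that, uniformly over $i$ outside a set with $\sum P_{ii}=o(K)$, the size of the cell of $i$ multiplied by $\epsilon_n$ diverges and the covariance matrices of $(e_j,V_j)$ in that cell differ by $o(1)$. Then the linear cell pilot satisfies Assumption \ref{a:pilot} with the linear target.
\item[(ii)] Suppose $\tau p_n\to0$ and there is a fixed number of cells, each of size at least $cn$. Suppose the errors in each cell have a common law that does not depend on $n$ and satisfies Assumption \ref{a:qmd} with score in $\mathcal K$. Then the score pilot satisfies Assumption \ref{a:pilot} with the score target.
\end{enumerate}
\end{lem}

Part (i) covers arbitrary judge-specific covariances when the smallest caseload diverges, at any rate, provided $\epsilon_n\to0$ slowly enough. It also covers covariances that are a uniformly continuous function of a bounded covariate of fixed dimension, even if $K\asymp n$. For that case take $\epsilon_n=K^{-1/4}$ and about $K^{1/4}$ equal cubes as cells. Cubes with fewer than $K^{1/2}$ observations have total leverage $O(K^{3/4})$.

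With the linear target, the power in Theorem \ref{thm:opt}(i) depends on the errors only through their covariances, and no valid (or unbiased) test does better at Gaussian errors with those covariances. The test is thus maximin over error laws with given covariances, for all $\tau$ and $K/n$. This is all we prove for non-Gaussian errors when $\tau\asymp1$ and $p_n\asymp1$.

It remains to ask whether Assumption \ref{a:pilot} can be dropped. It cannot, even in the simplest Gaussian model.

\begin{thm}\label{thm:imp}
Suppose Assumptions \ref{a:model}(i) and \ref{a:prior} hold, with $V_i\sim\N(0,1)$ independent of $e_i\sim\N(0,\sigma_i^2)$. Fix $h>0$ and $0<\underline\sigma<\overline\sigma$, and put $\gamma=2\underline\sigma\,\overline\sigma/(\underline\sigma^2+\overline\sigma^2)<1$.
\begin{enumerate}
\item[(i)] For every valid $\phi_n$ there are $\sigma_i\in[\underline\sigma,\overline\sigma]$ and $\Delta$ with $\Delta\sqrt{\I^*}\to h$ such that
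\[
\limsup\int\E_\Pi\phi_n\,d\nu_n\le\Pow_1(\gamma h).
\]
If $\phi_n$ is unbiased, the bound is $\Pow_2(\gamma h)$.
\item[(ii)] Take $\hat\sigma_i^2=\hat S_i=1$, $\hat g_i(y,x)=x$, and $\hat\lambda$ as above with $\epsilon_n\sqrt K\to\infty$. For all $\sigma_i\in[\underline\sigma,\overline\sigma]$ and $\Delta$ with $\Delta\sqrt{\I^*}\to h$, we have $\E_\Pi\phi_{l,n}\ge\Pow_l(\gamma h)-o_P(1)$ for $l=1,2$.
\end{enumerate}
\end{thm}

\section{Comparison with the CLC Test}

Let $Q_{a,b}=K^{-1/2}\sum_{i\ne j}a_iP_{ij}b_j$ and $\mathcal C=Q_{\Pi,\Pi}$. Theorem 4.2 of LWZ states that, under their assumptions, the local power of the CLC test under strong identification is $\Pow_2(h_{\rm CLC})+o(1)$, where
\[
h_{\rm CLC}^2=\Delta^2\mathcal C^2\big/\min_r\Var(Q_{X,e}-rQ_{e,e}\mid\Pi).
\]
Let $\langle\cdot\rangle$ denote the average over pairs $i\ne j$ with weights proportional to $P_{ij}^2$.

\begin{cor}\label{cor:clc}
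Under Assumptions \ref{a:model}(i), \ref{a:prior}, and \ref{a:qmd} with $\tau\to0$ and $\Delta\neq0$,
\[
\frac{h_{\rm CLC}^2}{\Delta^2\I^*}=\frac{1+o_P(1)}{\langle J_j/\sigma_i^2\rangle\,\min_r\big\langle\sigma_i^2s_j^2+\tfrac12\sigma_i^2\sigma_j^2(\rho_i+\rho_j-2r)^2\big\rangle}.
\]
\end{cor}

By Cauchy--Schwarz the denominator is at least one. It equals one only if $J_js_j^2=1$ and both $\sigma_i^2s_j^2$ and $\rho_i+\rho_j$ are constant over the pairs with $P_{ij}\ne0$. Table \ref{tab:eff} evaluates the ratio for judges with equal, growing caseloads. In each row the WLM test with the appropriate pilot has efficiency one.

\begin{table}[h]
\centering\small
\begin{tabular}{lc}
\toprule
Errors & Efficiency of CLC\\
\midrule
Gaussian, covariance $\Sigma$ for half of the judges and $k\Sigma$ for the rest & $4k^2/(1+k^2)^2$\\
\quad the same with $k=4$ & $64/289\approx0.22$\\
Gaussian, unit variances, correlation $0$ for half and $0.8$ for the rest & $9/17\approx0.53$\\
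Homoskedastic bivariate Student $t_5$ & $27/35\approx0.77$\\
\bottomrule
\end{tabular}
\caption{Asymptotic efficiency of the CLC test when $\tau\to0$.}
\label{tab:eff}
\end{table}

The WLM test is designed for local alternatives and may lack power against particular distant ones. A random switch restores the other guarantees of the CLC test. Take any $a_n\to\infty$ and an independent $U$ uniform on $[1,2]$. Use the CLC test if $|Q_{X,X}|\le a_nU$. Otherwise reject if $\phi_{2,n}=1$, with a linear pilot, or if the jackknife AR statistic of LWZ satisfies $|AR|>\sqrt{a_n}$.

Under the assumptions of LWZ, $Q_{X,X}-\mathcal C=O_P(1)$. With probability tending to one, the switch therefore agrees with the event $|\mathcal C|\le a_nU$, which is independent of the data. Also, $AR=O_P(1)$ under the null and under local alternatives, while $|AR|$ is of exact order $|\mathcal C|$ under strong identification and fixed alternatives (their Lemmas 2.1 and 2.3). Their Theorems 4.3 and 4.4 give the size and the consistency of the CLC branch. So, when Assumption \ref{a:model} also holds, the combined test has asymptotic size $\alpha$, equals the CLC test asymptotically under weak identification, and is consistent against fixed alternatives whenever $|\mathcal C|\to\infty$. It has the local power of $\phi_{2,n}$ whenever $|\mathcal C|/a_n\to\infty$.

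\appendix

\section{Auxiliary Lemmas}

Call a matrix \emph{regular} if it has zero diagonal, operator norm at most $C$, and $i$th row and $i$th column of squared length at most $CP_{ii}$. Its squared Frobenius norm is then at most $CK$.

\begin{lem}\label{lem:mat}
Let $c\le S_i\le C$.
\begin{enumerate}
\item[(i)] Uniformly in $\lambda\in[0,1]$, we have $cP\preceq N\preceq CP$ and $c\le1-\lambda N_{ii}/S_i\le1$. The matrix $B$ is regular and $\|B\|_F^2\ge cK$.
\item[(ii)] Let $\lambda=\tau/(1+\tau)$, $\Gamma=\tau P$, $H=\lambda B$, $v_i=v_i(S)$, and $D=\diag(\Gamma_{ii}-v_i)$. Then $0\le D_i\le CP_{ii}$,
\[
H(\Gamma+S)=\Gamma-D,\qquad (H\Gamma)_{ii}=\{H(\Gamma+S)H^\top\}_{ii}=v_i\asymp\lambda\tau P_{ii},
\]
and $\Gamma(H^\top-I)=\lambda PM$ for a matrix with $\|M\|\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix inverted in \eqref{eq:B} has eigenvalues in $[c,C]$. Hence $cP\preceq N\preceq CP$ and $\sum_jN_{ij}^2\le CP_{ii}$. For $\lambda<1$, the Woodbury identity gives
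\[
\Theta:=(\Gamma+S)^{-1}=S^{-1}-\lambda S^{-1}NS^{-1}.
\]
Thus $1-\lambda N_{ii}/S_i=S_i\Theta_{ii}$, which is at least $c(1-\delta)$ because $\Theta\succeq c(I-P)$. The case $\lambda=1$ follows by continuity. So $B$ is regular. Since $\sum_{i\ne j}N_{ij}P_{ij}=\sum_iN_{ii}(1-P_{ii})\ge cK$, Cauchy--Schwarz gives $\|B\|_F^2\ge cK$.

For (ii), the formula for $\Theta$ gives $H=I-\diag(\Theta)^{-1}\Theta$, and partitioned inversion gives $1/\Theta_{ii}=\Gamma_{ii}+S_i-v_i$. Hence $H(\Gamma+S)=\Gamma-D$ and $D_i=\lambda N_{ii}/(1-\lambda N_{ii}/S_i)$. The two formulas for $v_i$ follow because $H_{ii}=0$. We have $v_i=\lambda\tau(BP)_{ii}\le C\lambda\tau P_{ii}$, and \eqref{eq:info} gives $v_i\ge\tau^2P_{ii}(1-P_{ii})/(\tau+C)$. Finally, $\Gamma(H^\top-I)=-\Gamma\Theta\diag(\Theta)^{-1}$ and $\Gamma\Theta=\lambda NS^{-1}$.
\end{proof}

\begin{lem}\label{lem:quad}
Let $(\zeta_i,\xi_i)$ be independent across $i$, with $\E\xi_i=0$, $\E\xi_i^4\le C$, and $\E\zeta_i^2\le C$. Let $A$ be a nonrandom regular matrix, $\theta\in\mathbb R^n$, and $\tilde m=\theta+A\xi$.
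\begin{enumerate}
\item[(i)] $\Var(\sum_i\zeta_i\tilde m_i^2)\le C(K+\|\theta\|^2+\|\theta\|_4^4)$.
\item[(ii)] If $\E\zeta_i=0$ and the functions $k_i$ are $C$-Lipschitz with $k_i(0)=0$, then for every index set $\mathcal O$ we have $\E\{\sum_{i\in\mathcal O}\zeta_ik_i((A\xi)_i)\}^2\le C|\mathcal O|$.
\item[(iii)] If $\E\zeta_i=0$ and $\E\zeta_i^4\le C$, then $T_0=\sum_i\zeta_i\tilde m_i$ has mean zero and variance
\begin{equation}\label{eq:var}
\Omega=\sum_i\E\zeta_i^2\Big(\theta_i^2+\sum_jA_{ij}^2\E\xi_j^2\Big)+\sum_{i\ne j}A_{ij}A_{ji}\,\E\zeta_i\xi_i\,\E\zeta_j\xi_j .
\end{equation}
If $(1+\|\theta\|_\infty)(K+\|\theta\|^2)=o(\Omega^{3/2})$, then $T_0/\sqrt\Omega\rightsquigarrow\N(0,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\E\zeta_i=0$, let $F_i$ be a function of $(A\xi)_i$, and let $F_{i,j}$ be its value when $\xi_j$ is set to zero. Integrating out observation $j$, and then observation $i$, shows that for $i\ne j$
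\[
\E\zeta_iF_i\zeta_jF_j=\E\zeta_i(F_i-F_{i,j})\zeta_j(F_j-F_{j,i}).
\]
Since $\zeta_i$ is independent of $F_i$ and $F_{i,j}$, it follows that
\[
\E\Big(\sum_{i\in\mathcal O}\zeta_iF_i\Big)^2\le C\sum_{i\in\mathcal O}\Big\{\E F_i^2+\sum_j\E(F_i-F_{i,j})^2\Big\}.
\]
This proves (ii). For (i), apply it to $\zeta_i-\E\zeta_i$ and $F_i=\tilde m_i^2$, using $\E F_i^2\le C(\theta_i^4+P_{ii})$ and $\E(F_i-F_{i,j})^2\le CA_{ij}^2(1+\theta_i^2)$. The remaining sum $\sum_i(\E\zeta_i)\tilde m_i^2$ is a linear-quadratic form in $\xi$, with variance at most $C(\|\theta\|^2+\|A\|_F^2)$.

In (iii) the variance is a direct calculation. Observation $i$ enters $T_0$ only through $\zeta_i\tilde m_i+\xi_i(A^\top\zeta)_i$, whose third absolute moment is at most $C(\theta_i^2+P_{ii})^{3/2}$. Replace the pairs one at a time by Gaussian pairs with the same covariance. For a function with bounded third derivative, this changes its expectation at $T_0/\sqrt\Omega$ by at most $C\Omega^{-3/2}\sum_i(\theta_i^2+P_{ii})^{3/2}\to0$. In the Gaussian case $T_0=\sum_k\{a_k(z_k^2-1)+b_kz_k\}$ with independent standard normal $z_k$ and $|a_k|\le C$. Every cumulant is then $O(\Omega)$, and $\Omega\to\infty$.
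\end{proof}

We also use two facts about $\Pi\sim\nu_n$. For nonrandom $M$ with $\|M\|\le C$,
\begin{equation}\label{eq:gq}
\Pi^\top M\Pi=\tau\tr(MP)+O_P(\tau\sqrt K).
\end{equation}
Next, Lemma \ref{lem:mat} gives $\I(S)\asymp\lambda\tau K$. So if $\Delta^2\I(S)=O(1)$, Assumption \ref{a:prior} implies
\begin{equation}\label{eq:rates}
\Delta\to0,\qquad \kappa_n:=\Delta^2\tau\sqrt K\to0,\qquad \Delta^2\lambda^2(1+\tau)=O(1/K).
\end{equation}
Moreover $\E\|\Delta\Pi\|_4^4\le3\kappa_n^2$, $\Delta^2\E\|\Pi\|^2=\kappa_n\sqrt K$, and $\E\sum_iP_{ii}\Pi_i^4\le CK$. Hence, outside a set of arbitrarily small $\nu_n$-probability, the first stages generate local sequences.

\section{Proof of Theorem \ref{thm:env}}

Take $S=\diag(1/J_i)$ and use the notation of Lemma \ref{lem:mat}. Let $\mathbb P$ be the joint law of $(\Pi,e,V)$ under the alternative; $\E$ and $o_P$ refer to it. Since $y=e+\Delta X$, we may regard $\phi_n$ as a function of $(e,X)$ with values in $[0,1]$.

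\textbf{Step 1: a least favorable family.} Fix a large $R$ and put $e_i^R=e_i1\{|e_i|\le R\}$ and $\bar w_i=(e_i^R-\E e_i^R)/\E e_i^Re_i$. These variables are bounded, $\E\bar w_i=0$, $\E\bar w_ie_i=1$, and
\begin{equation}\label{eq:trunc}
1\le\sigma_i^2\E\bar w_i^2\le1+C/R^2 ,
\end{equation}
where this $C$ does not depend on $R$. Other constants in this proof may depend on $R$. Fix $t\in\mathbb R$ and put $d=t\Delta$. For large $n$ we can choose a scalar multiple $w_i=(1+O(\Delta))\bar w_i$ such that
\begin{equation}\label{eq:norm}
\E w_i(e_i+dV_i+d^2D_iw_i)=1 .
\end{equation}

For $\Pi\in\mathcal G_n=\{\|\Delta\Pi\|_4\le\kappa_n^{1/4}\}$, define a law $Q_{t,\Pi}$ as follows. Draw the pairs $(e_i,V_i)$ independently, with density $1-d\Pi_iw_i(e_i)$ relative to their original law. Then set
\[
X_i=\Pi_i+V_i+dD_iw_i(e_i),\qquad y_i=e_i+\Delta X_i .
\]
For $\Pi\notin\mathcal G_n$ let $Q_{t,\Pi}$ be the zero measure.

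By \eqref{eq:norm}, $y_i-(1-t)\Delta X_i=e_i+dX_i$ has mean zero under $Q_{t,\Pi}$. So $Q_{t,\Pi}$ belongs to the model, with $\beta-\beta_0=(1-t)\Delta$ and first stage $\Pi_i(1+O(\Delta))$. The densities are uniformly $1+o(1)$, so Assumption \ref{a:model}(i) is preserved. By the discussion after \eqref{eq:rates}, these laws form local sequences outside a set of arbitrarily small $\nu_n$-probability. For functions $b_n$ with values in $[0,1]$, define
\[
\beta_n(t)=\int b_n(\Pi)\,\E_{Q_{t,\Pi}}\phi_n\,d\nu_n .
\]
Validity gives $\beta_n(1)\le\alpha\E b_n+o(1)$. Unbiasedness gives $\beta_n(t)\ge\alpha\E b_n-o(1)$ for each $t$.

\textbf{Step 2: the tilt is equivalent to a shift.} When $\Pi\sim\nu_n$ and $(e,V)$ is drawn as above, the triple $(\Pi,e,V)$ has density $L_a=1_{\mathcal G_n}\prod_i(1-d\Pi_iw_i)$ relative to $\mathbb P$. The law of $(\Pi-d\Gamma w,e,V)$ under $\mathbb P$ has density $L_b=\exp(-d\Pi^\top w-d^2w^\top\Gamma w/2)$. We claim that $\E|L_a-L_b|\to0$. Since $\E L_a\le1=\E L_b$, it suffices to show that $L_a/L_b\to1$ in probability under the second law.

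Under that law, $d\Pi$ is distributed as $x+q$, where $x\sim\N(0,d^2\Gamma)$ is independent of $w$ and $q=-d^2\Gamma w$. We have $\E\|x\|_4^4+\E\|q\|^2=O(\kappa_n^2)$, so $\mathcal G_n$ has probability tending to one. Expand $\log(1-u)+u$ to third order and use $\sum_ix_i^2|q_i|\le\|x\|_4^2\|q\|$. This gives
\[
\log\frac{L_a}{L_b}=\frac{d^2}2w^\top\Gamma w-F+o_P(1),\qquad F=\sum_i\Big(x_iq_iw_i^2+\frac{x_i^2w_i^2}2+\frac{x_i^3w_i^3}3\Big).
\]
Given $w$, the mean of $F$ is $\frac{d^2}2\sum_i\Gamma_{ii}w_i^2$. By the Gaussian Poincar\'e inequality, its conditional variance is at most
\[
Cd^2\tau\big(\|q\|^2+\E\|x\|^2+\E\|x\|_4^4\big)=O_P(\kappa_n^2).
\]
What remains is $\frac{d^2}2\sum_{i\ne j}\Gamma_{ij}w_iw_j$, whose second moment is $O(\kappa_n^2)$. The claim follows, and therefore
\[
\beta_n(t)=\E\big[b_n(\Pi-d\Gamma w)\,\phi_n\big(e,\Pi+V-d(\Gamma-D)w\big)\big]+o(1).
\]

Put $u=dH^\top w$. By Lemma \ref{lem:mat}, $d(\Gamma-D)w=\Gamma u+Su$. Conditionally on $e$, change variables to $\Pi-\Gamma u$ and $V-Su$. We obtain
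\begin{equation}\label{eq:com}
\beta_n(t)=\E\big[b_n(\Pi+r)\,\phi_n(e,\Pi+V)\,L_t\big]+o(1),
\end{equation}
where $r=d\Gamma(H^\top-I)w=d\lambda PMw$ and
\[
L_t=\exp\Big(-u^\top\Pi-\frac{u^\top\Gamma u}2\Big)\prod_i\frac{f_i(V_i+S_iu_i|e_i)}{f_i(V_i|e_i)},\qquad \E L_t=1 .
\]

\textbf{Step 3: local asymptotic normality.} Put $a_i=S_iu_i$. Since $H_{ii}=0$, $a_i$ is independent of $(e_i,V_i)$. By \eqref{eq:rates} and the regularity of $B$, $\sum_i\E a_i^2=O(1)$ and $\sum_i\E a_i^4\to0$. Write the $i$th ratio in $L_t$ as $(1+\ell_i)^2$, and put $\bar\ell_i=\ell_i+a_i\psi_i/2$. Assumption \ref{a:qmd} gives $\E[\bar\ell_i^2|a_i]\le a_i^2\omega(a_i)$ for a bounded function $\omega$ that tends to zero at the origin. Hence $\sum_i\E\bar\ell_i^2\to0$ and $\max_i|\ell_i|=o_P(1)$.

Given $e$, the $\bar\ell_i$ are independent and $\E[2\bar\ell_i|e]=\E[2\ell_i|e]=-\E[\ell_i^2|e]$. Therefore
\[
2\sum_i\log(1+\ell_i)=-\sum_ia_i\psi_i-\sum_i\E[\ell_i^2|e]-\sum_i\ell_i^2+o_P(1).
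\]
Apply Lemma \ref{lem:quad}(i) with $A=B^\top$, $\xi=w$, $\theta=0$, and $\zeta_i=S_i^2(\psi_i^2-J_i)$ or its conditional mean given $e_i$. It shows that each of the last two sums equals $\frac14\sum_ia_i^2J_i+o_P(1)=\frac14u^\top Su+o_P(1)$. So
\[
\log L_t=-u^\top(\Pi+S\psi)-\tfrac12u^\top(\Gamma+S)u+o_P(1).
\]

Pass to a subsequence on which $\Delta^2\sum_iv_i\E\bar w_i^2\to h_R^2$. By \eqref{eq:trunc}, $h^2\le h_R^2\le h^2(1+C/R^2)$. The quadratic term $u^\top(\Gamma+S)u$ has mean $t^2h_R^2+o(1)$ by Lemma \ref{lem:mat}. Its variance is $O(1/K)$, because $\|d^2H(\Gamma+S)H^\top\|_F=O(K^{-1/2})$.

Let $T_n=\Delta\bar w^\top H(\Pi+S\psi)$. Since $\E\bar w_i\psi_i=0$, formulas \eqref{eq:var} and \eqref{eq:gq} give
\[
\Var(T_n|\Pi)=\Delta^2\sum_i\E\bar w_i^2\big\{(H\Pi)_i^2+(HSH^\top)_{ii}\big\}=h_R^2+o_P(1).
\]
The same formula shows that replacing $w$ by $\bar w$ in the linear term costs $o_P(1)$. Now apply Lemma \ref{lem:quad}(iii) with $A=B$, $\xi=S\psi$, and $\theta=B\Pi$. Here $\Omega\asymp(1+\tau)K$, $\|\theta\|^2=O_P(\tau K)$, and $\|\theta\|_\infty\le\|\theta\|_4=O_P(\tau^{1/2}K^{1/4})$. We conclude that
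\begin{equation}\label{eq:lan}
\log L_t=-tT_n-t^2h_R^2/2+o_P(1),\qquad T_n\mid\Pi\rightsquigarrow\N(0,h_R^2)\ \text{ in }\nu_n\text{-probability}.
\end{equation}
The limit of $L_t$ has mean one, so $L_t$ is uniformly integrable.

\textbf{Step 4: choice of $b_n$.} Let $l=1$ if $\phi_n$ is only valid, and $l=2$ if it is unbiased. Put $\pi_n(\Pi)=\E_\Pi\phi_n$ and $\mathcal E_n=\{\pi_n>\Pow_l(h)+\eta\}$. Suppose the theorem fails. After decreasing $\eta$ and passing to a subsequence, $\nu_n(\mathcal E_n)\ge\eta$.

For $\varsigma\in(0,1)$, put $\varrho^2=1-\varsigma/(1+\tau)$ and $\Pi^*=\varrho\Pi+\sqrt{\varsigma\lambda}\,z$, where $z\sim\N(0,P)$ is independent of everything else. Then $\Pi^*\sim\nu_n$. Define $b_n(\Pi)=\Pr(\Pi^*\in\mathcal E_n|\Pi)$, so that $\E b_n=\nu_n(\mathcal E_n)$.

By Assumption \ref{a:qmd}, the Hellinger distance between the laws of the data at $\Pi$ and $\Pi'$ is at most $C\|\Pi-\Pi'\|$. So $\pi_n$ is $C$-Lipschitz. Its Hermite expansion gives
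\[
\E\{\pi_n(\Pi)-\pi_n(\Pi^*)\}^2\le2(1-\varrho)\tau\,\E\|\nabla\pi_n\|^2\le C\varsigma.
\]
For a small fixed $\varsigma$ we therefore have
\begin{equation}\label{eq:big}
\E b_n\pi_n=\E\big[1_{\mathcal E_n}(\Pi^*)\pi_n(\Pi)\big]\ge\{\Pow_l(h)+\eta/2\}\,\E b_n .
\end{equation}

We next show that $k(r):=b_n(\Pi+r)-b_n(\Pi)$ is $o_P(1)$. Fix $\Pi$, which is independent of $r$. The vector $\tilde r=\varrho r/\sqrt{\varsigma\lambda}$ lies in the range of $P$. Hence
\[
k(r)=\E_z\big[1_{\mathcal E_n}(\Pi^*)(\mathcal L_r-1)\big],\qquad \mathcal L_r=\exp(\tilde r^\top z-\|\tilde r\|^2/2).
\]
Let $r_1,r_2$ be independent copies of $r$. We have $\E_z(\mathcal L_{r_1}-1)(\mathcal L_{r_2}-1)=\exp(\tilde r_1^\top\tilde r_2)-1$. Using $|k|\le1$ and Cauchy--Schwarz in $z$,
\[
\E_rk(r)^2=\E_z\big[1_{\mathcal E_n}(\Pi^*)\,\E_r\{k(r)(\mathcal L_r-1)\}\big]\le\big(\E|\exp(\tilde r_1^\top\tilde r_2)-1|\big)^{1/2}.
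\]
Here $\tilde r_1^\top\tilde r_2=w_{(1)}^\top Ww_{(2)}$ for independent copies of $w$, with $\|W\|_F\le Cd^2\lambda\sqrt K=O(1/(\tau\sqrt K))\to0$. So $\tilde r_1^\top\tilde r_2=o_P(1)$. The coordinates of $w$ are independent, centered, and bounded. Hoeffding's lemma, applied to each copy in turn, gives $\E\exp(2\tilde r_1^\top\tilde r_2)\le\E\exp(Cz_1^\top Wz_2)\to1$ for independent standard normal vectors $z_1,z_2$. Hence $\E k(r)^2\to0$. By uniform integrability of $L_t$, we may replace $b_n(\Pi+r)$ by $b_n(\Pi)$ in \eqref{eq:com}.

\textbf{Step 5: conclusion.} Reweight $\mathbb P$ by $b_n(\Pi)/\E b_n$, which is at most $1/\eta$. By \eqref{eq:lan}, $T_n\rightsquigarrow\N(0,h_R^2)$ under the reweighted law. Along a further subsequence $(\phi_n,T_n)\rightsquigarrow(\phi,T)$. Put $\phi_\infty(T)=\E[\phi|T]$. For every $t$,
\[
\beta_n(t)/\E b_n\to\beta_\infty(t):=\E\big[\phi_\infty(T)e^{-tT-t^2h_R^2/2}\big].
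\]
This is the power function of the test $\phi_\infty$ based on one draw from $\N(-th_R^2,h_R^2)$. By Step 1, $\beta_\infty(1)\le\alpha$, and if $l=2$ then also $\beta_\infty(t)\ge\alpha$ for all $t$. The optimality of the one- and two-sided $z$-tests (Lehmann and Romano, 2005, Sections 3.2 and 4.2) gives $\beta_\infty(0)\le\Pow_l(h_R)$. But \eqref{eq:big} gives $\beta_\infty(0)\ge\Pow_l(h)+\eta/2$. For large $R$ this is a contradiction. \qed

\section{Proof of Theorem \ref{thm:size}}

Take a local sequence; null sequences satisfying Assumption \ref{a:model} are a special case. Condition on the pilot sample and restrict all sums to indices outside $\J$. All bounds below are uniform over realizations of the pilot. The matrix $A$ is regular by Lemma \ref{lem:mat}.

Put $y_i^0=y_i-\Delta\Pi_i=e_i+\Delta V_i$. The variables $y_i$, $y_i^0$, and $\xi_i$ have bounded fourth moments, and $|\mu_i|\le C(1+|\Pi_i|)$. Define
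\[
\theta_i=\chi((A\mu)_i),\qquad \tilde m=\theta+A\xi,\qquad T_0=\sum_iy_i^0\tilde m_i,\qquad \Omega_+=K+\|\theta\|^2 ,
\]
and let $\Omega=\Var T_0$, which is given by \eqref{eq:var}. We show that
\begin{align}
\sum_iy_im_i&=\Delta\Pi^\top\theta+T_0+O_P(K^{-1/12}\Omega_+^{1/2}),\label{eq:num}\\
\hat\Omega&=\Omega+O_P\big((K^{-1/6}+|\Delta|+\Delta^2\|\Pi\|_\infty^2)\,\Omega_+\big).\label{eq:den}
\end{align}

Let $\mathcal O=\{i:|(A\mu)_i|>K^{1/3}/2\}$, so that $|\mathcal O|\le4K^{-2/3}\|\theta\|^2$. Since $\sum_i\E(A\xi)_i^4\le CK$, we have $\|A\xi\|_\infty=O_P(K^{1/4})$. So, with probability tending to one,
\[
m_i-\tilde m_i=1\{i\in\mathcal O\}\,k_i((A\xi)_i)\ \text{ for all }i,\qquad k_i(x)=\chi((A\mu)_i+x)-\theta_i-x .
\]
Each $k_i$ is Lipschitz and vanishes at zero. Lemma \ref{lem:quad}(ii) gives $\sum_iy_i^0(m_i-\tilde m_i)=O_P(|\mathcal O|^{1/2})$. Because $|\Delta|\|\Pi\|=o(K^{1/4})$, we also have $\Delta\Pi^\top(m-\tilde m)=O_P(K^{1/4}|\mathcal O|^{1/2})$ and $\Delta\Pi^\top A\xi=O_P(K^{1/4})$. This proves \eqref{eq:num}.

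Next, $\sum_iy_i^2(m_i-\tilde m_i)^2=O_P(|\mathcal O|)$ and $\sum_iy_i^2\tilde m_i^2=O_P(\Omega_+)$. Replacing $m$ by $\tilde m$ in $\hat\Omega$ thus costs $O_P(K^{-1/3}\Omega_+)$. Lemma \ref{lem:quad}(i), with $\|\theta\|_4^4\le K^{2/3}\|\theta\|^2$, gives
\[
\sum_iy_i^2\tilde m_i^2=\sum_i\big\{\E(y_i^0)^2+\Delta^2\Pi_i^2\big\}\E\tilde m_i^2+O_P(K^{-1/6}\Omega_+).
\]
Within the error allowed in \eqref{eq:den}, this is the first sum in \eqref{eq:var}.

For the second sum, put $W_{ij}=A_{ij}A_{ji}$ and $\omega_i=1+\Pi_i^2$. Then $\sum_j|W_{ij}|\le CP_{ii}$, $\E(y_iG_i)^2\le C\omega_i$, and $|\E y_iG_i-\E y_i^0\xi_i|=|\Delta\Pi_i\mu_i|\le C|\Delta|\omega_i$. By Assumption \ref{a:model}(ii),
\[
\sum_{i,j}|W_{ij}|\omega_i\omega_j\le C\sum_iP_{ii}\omega_i^2\le CK .
\]
The variance of $\sum_{i\ne j}W_{ij}y_iG_iy_jG_j$ is at most
\[
C\sum_{i,j}W_{ij}^2\omega_i\omega_j+C\sum_i\omega_i\Big(\sum_j|W_{ij}|\omega_j^{1/2}\Big)^2\le CK,
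\]
and its mean differs from the second sum in \eqref{eq:var} by at most $C|\Delta|K$. This proves \eqref{eq:den}.

The linear and quadratic parts of $T_0$ are uncorrelated, so $\Omega\ge c\|\theta\|^2$. Put $\Omega_\vee=\max(\Omega,K/\log K)$. Then $\Omega_+\le C\Omega_\vee\log K$. Under the null, \eqref{eq:num} and \eqref{eq:den} give $WLM=T_0/\Omega_\vee^{1/2}+o_P(1)$. Take a subsequence on which $\Omega/\Omega_\vee\to\varpi\in[0,1]$. If $\varpi=0$, then $WLM=o_P(1)$. Otherwise $K^{1/3}\Omega_+/\Omega^{3/2}\to0$, and Lemma \ref{lem:quad}(iii) gives $WLM\rightsquigarrow\N(0,\varpi)$. Both tests are therefore valid.

Now suppose the covariance matrices of $(y_i^0,\xi_i)$ have eigenvalues at least $c$. This holds for a linear pilot, because $(y_i^0,\xi_i)$ is then the image of $(e_i,V_i)$ under a bounded matrix with determinant one. The quadratic part of $T_0$ has variance
\[
\sum_{i<j}\E(A_{ij}y_i^0\xi_j+A_{ji}y_j^0\xi_i)^2\ge c\|A\|_F^2.
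\]
Since $\sum_{i\in\J}P_{ii}=o_P(K)$, Lemma \ref{lem:mat} gives $\|A\|_F^2\ge cK$ with probability tending to one. So $\Omega\asymp\Omega_+$, and
\begin{equation}\label{eq:limit}
WLM=(1+o_P(1))\,\frac{\Delta\Pi^\top\theta+T_0}{\sqrt\Omega}+o_P(1),\qquad \frac{T_0}{\sqrt\Omega}\rightsquigarrow\N(0,1).
\end{equation}
This gives null rejection probability $\alpha$ in the limit, and it shows that $\phi_{2,n}$ is unbiased. Note that \eqref{eq:limit} holds whenever $\Omega\ge cK$. \qed

\section{Proof of Theorem \ref{thm:opt}}

We prove a little more. Suppose Assumption \ref{a:pilot} holds with $\|\hat\sigma^2-\tilde\sigma^2\|_P=o_P(1)$ in place of its second condition, for some nonrandom $\tilde\sigma_i\in[c,C]$. With $v_i=v_i(S)$, we show that $\Omega\ge cK$ with probability tending to one and that
\begin{equation}\label{eq:nc}
\frac{\Delta\Pi^\top\theta}{\sqrt\Omega}=\frac{\Delta\sum_iv_i/\tilde\sigma_i^2}{(\sum_iv_i\sigma_i^2/\tilde\sigma_i^4)^{1/2}}+o_P(1).
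\end{equation}

Call a random diagonal matrix $\Lambda$ \emph{negligible} if its entries are bounded and their $\|\cdot\|_P$ norm is $o_P(1)$. If $x$ is centered Gaussian with $\E x_i^2\le C\tau P_{ii}$, then
\begin{equation}\label{eq:negl}
\|\Lambda x\|^2=o_P(\tau K),
\end{equation}
whatever the dependence between $\Lambda$ and $x$. To see this, split $x_i^2$ at $R\tau P_{ii}$. The part below contributes $o_P(\tau K)$, the part above has expectation at most $C\tau K/R$, and $R$ is arbitrary. The matrix $\diag(1\{i\in\J\})$ is negligible.

Put $A^\circ=\diag(\tilde\sigma_i^{-2})B(\lambda,S)$ and $\hat N=N(\hat\lambda,\hat S)$. We claim that
\begin{equation}\label{eq:A}
\|(A-A^\circ)\Pi\|^2=o_P(\tau K),\qquad \|A-A^\circ\|_F^2=o_P((1+\tau)K).
\end{equation}
By passing to subsequences, it suffices to consider two cases.

Suppose $\tau$ is bounded. The resolvent identity gives $\hat N-N=\hat N\Lambda N$, where
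\[
\Lambda=(\hat\lambda-\lambda)I+\lambda S^{-1}-\hat\lambda\hat S^{-1}
\]
is negligible. So $\|\hat N-N\|_F^2=o_P(K)$, and $\diag(\hat N-N)$ is negligible by Cauchy--Schwarz. By \eqref{eq:B}, $A=\hat D_1\{\hat N-\diag(\hat N)\}\hat D_2$ and $A^\circ=D_1\{N-\diag(N)\}D_2$ for bounded diagonal matrices, with $D_1,D_2$ nonrandom and $\hat D_k-D_k$ negligible. Now
\[
\hat D_1\hat N\hat D_2-D_1ND_2=\hat D_1\hat N(\hat D_2-D_2)+\hat D_1\hat N\Lambda ND_2+(\hat D_1-D_1)ND_2 .
\]
Each term has squared Frobenius norm $o_P(K)$, because row $i$ of $N$ and of $\hat N$ has squared length at most $CP_{ii}$. The same is true of the diagonal part of this difference, which is also negligible. Applying \eqref{eq:negl} to $x=\Pi$ and $x=ND_2\Pi$ completes \eqref{eq:A}.

Suppose $\tau\to\infty$. The Frobenius bound is trivial. We have $p_n\to0$, so $\|B(\hat\lambda,\hat S)-\hat N\hat S^{-1}\|\to0$. Also $\hat\lambda\hat N\hat S^{-1}P=P-(1-\hat\lambda)\hat N$, and $\hat\lambda\to1$ in probability. Hence $\|B(\hat\lambda,\hat S)\Pi-\Pi\|^2=o_P(\tau K)$, and likewise for $B(\lambda,S)$. Together with \eqref{eq:negl}, this gives \eqref{eq:A}.

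Put $\theta^\circ=A^\circ\Pi$. By \eqref{eq:A} and Assumption \ref{a:pilot}, $\|A\mu-\theta^\circ\|^2=o_P(\tau K)$. Clipping is a contraction, and
\[
\E\|\chi(\theta^\circ)-\theta^\circ\|^2\le K^{-2/3}\E\|\theta^\circ\|_4^4\le C\tau K^{1/3}.
\]
So $\|\theta-\theta^\circ\|^2=o_P(\tau K)$. By \eqref{eq:gq} and Lemma \ref{lem:mat},
\[
\Pi^\top\theta=\tau\tr(A^\circ P)+o_P(\tau K)=\lambda^{-1}\sum_iv_i/\tilde\sigma_i^2+o_P(\tau K).
\]

For the variance use \eqref{eq:var}. If $\tau\to\infty$, all terms involving $\xi$ are $O(K)=o(\tau K)$. If $\tau$ is bounded, then $\E e_i\xi_i^\circ=0$ and Assumption \ref{a:pilot} show that $\E^*y_i^0\xi_i$ and $\E^*\xi_i^2-S_i$ have $\|\cdot\|_P$ norm $o_P(1)$. In both cases
\[
\Omega=\sum_i\sigma_i^2\{A^\circ(\tau P+S)A^{\circ\top}\}_{ii}+o_P((1+\tau)K)=\lambda^{-2}\sum_iv_i\sigma_i^2/\tilde\sigma_i^4+o_P((1+\tau)K).
\]
The leading terms of $\Pi^\top\theta$ and $\Omega$ are of exact order $\tau K$ and $(1+\tau)K$, which proves \eqref{eq:nc}.

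When $\tilde\sigma=\sigma$, the right side of \eqref{eq:nc} is $\Delta\sqrt{\I(S)}+o_P(1)$. Part (i) follows from \eqref{eq:limit} by averaging over the pilot sample. For part (ii), $\I(S)=\I^*$ for the score target and for Gaussian errors. If $\tau\to\infty$, then $v_i=\tau P_{ii}(1+O(1/\tau))$ by Lemma \ref{lem:mat}, so $\I(S)/\I^*\to1$. Now apply Theorem \ref{thm:env}. \qed

\section{Proof of Lemma \ref{lem:pilot}}

Let $M$ have entries $P_{ij}1\{i,j\in\J,\ i\ne j\}$. Given $\J$, the form $X^\top MX$ has mean $\tau\|M\|_F^2$ and variance at most $C(1+\tau)^2\|M\|_F^2$. Also, $\|M\|_F^2$ has mean $\epsilon_n^2\sum_{i\ne j}P_{ij}^2\asymp\epsilon_n^2K$ and variance at most $C\epsilon_n^2K$. Hence
\[
|\hat\lambda-\lambda|\le\frac{|\hat\tau-\tau|}{1+\tau}=O_P\Big(\frac1{\epsilon_n\sqrt K}\Big)=o_P(1).
\]

(i) Outside the exceptional set, the number $n_i$ of pilot observations in the cell of $i$ diverges in probability, uniformly in $i$. Note that $\E X_j^2\le C$ and $\Delta\to0$. Chebyshev's inequality therefore shows that $\av_i(y_j^2)-\sigma_i^2$ and $\av_i(y_jX_j)-\E e_iV_i$ are $o_P(1)$, uniformly in $i$. Given $\J$, the variable $\av_i(\Pi_j^2-\tau P_{jj})$ has mean zero and variance at most $2\tau^2/n_i$. So, for bounded $\tau$, $\av_i(X_j^2-\hat\tau P_{jj})-\E V_i^2=o_P(1)$ as well.

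The clipped estimates are bounded. Their expected errors thus vanish uniformly outside the exceptional set, and so do the $\|\cdot\|_P$ norms. (The error of $\hat S$ is irrelevant when $\lambda\to1$.) Finally, $\mu_i=(1-\Delta\hat\rho_i)\Pi_i$ and $\xi_i-\xi_i^\circ=(\rho_i-\hat\rho_i)e_i-\Delta\hat\rho_iV_i$. This verifies Assumption \ref{a:pilot}.

(ii) The estimate $\hat\sigma_i^2$ is handled as in (i). Fix a cell, with generic errors $(e,V)$, score $\psi$, and information $J$. Uniformly over $k\in\mathcal K$, evaluating $k^2$ or $\partial_xk$ at $(y_j,X_j)$ instead of $(e_j,V_j)$ changes it by at most
\[
C(|\Delta X_j|+|\Pi_j|)(1+|e_j|+|V_j|+|X_j|).
\]
This has vanishing expectation, because $\Delta\to0$ and $\tau p_n\to0$. The class $\mathcal K$ is compact for locally uniform convergence of $(k,\nabla k)$, and the criterion has an integrable envelope. By the uniform law of large numbers, the criterion converges uniformly to
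\[
\E(k^2-2\partial_xk)=\E(k^2-2k\psi)=\E(k-\psi)^2-J .
\]
Hence $\hat k=\hat\psi/\hat J$ converges in probability to $\psi/J$ in $L^2(e,V)$, and $\hat J\to J$ in probability. It follows that $\E^*(\xi_i-\xi_i^\circ)^2\le o_P(1)+C\Pi_i^2$, which gives the last condition of Assumption \ref{a:pilot}.

It remains to control $\mu_i$. Hold $\hat k$ fixed and put $\mu^\circ=\E\hat k(e+\Delta V,V)=o_P(1)$. Since $\nabla\hat k$ is Lipschitz and $\E\partial_x\hat k=\E\hat k\psi=1+o_P(1)$, a Taylor expansion gives, uniformly in the cell,
\[
\E_\Pi\hat k(y_i,X_i)=\mu^\circ+\Pi_i(1+o_P(1))+O(\Pi_i^2),
\]
where the $o_P(1)$ term does not depend on $i$. Let $\hat\mu$ be the second-half average of $\hat k$, and let bars denote second-half averages. Then
\[
\hat\mu-\mu^\circ=(1+o_P(1))\overline\Pi+O(\overline{\Pi^2})+O_P((\epsilon_nn)^{-1/2}).
\]
We have $n\overline\Pi^2=O_P(\tau/\epsilon_n)$. Both $n(\overline{\Pi^2})^2$ and $\sum_i\Pi_i^4$ are $O_P(\tau^2p_nK)$. Also $1/\epsilon_n=o(\sqrt K)$. All of these are $o_P(\tau K)$, so $\sum_{i\notin\J}(\mu_i-\Pi_i)^2=o_P(\tau K)$. \qed

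\section{Proof of Theorem \ref{thm:imp}}

Here $J_i=1$, and $v_i=v_i(I)$ does not depend on the $\sigma_i$.

(i) Draw the $\sigma_i$ independently, equal to $\underline\sigma$ or $\overline\sigma$ with probability $1/2$ each. Put $\bar\I=\frac12(\underline\sigma^{-2}+\overline\sigma^{-2})\sum_iv_i$ and $\Delta=h/\sqrt{\bar\I}$. Since $\max_iv_i/\sum_iv_i=O(1/K)$, the realized information satisfies $\I^*/\bar\I\to1$ in probability.

Averaging over the $\sigma_i$ produces a single model in which $e_i$ is a scale mixture of normals with variance $\frac12(\underline\sigma^2+\overline\sigma^2)$, independent of $V_i$. This model satisfies Assumptions \ref{a:model}(i) and \ref{a:qmd}. Its information is
\[
\frac{2\sum_iv_i}{\underline\sigma^2+\overline\sigma^2}=\gamma^2\bar\I .
\]
By Theorem \ref{thm:env}, the power of $\phi_n$ averaged over $\Pi$ and the $\sigma_i$ is at most $\Pow_l(\gamma h)+o(1)$, where $l=1$ for valid and $l=2$ for unbiased tests. So some realization of the $\sigma_i$ with $\I^*/\bar\I\to1$ obeys the same bound.

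(ii) The stated pilot satisfies the conditions for \eqref{eq:nc} with $\tilde\sigma_i=1$ and the linear target. By the Kantorovich inequality, the squared noncentrality is
\[
\frac{\Delta^2(\sum_iv_i)^2}{\sum_iv_i\sigma_i^2}\ge\gamma^2\Delta^2\sum_i\frac{v_i}{\sigma_i^2}\to\gamma^2h^2 .
\]
The claim follows from \eqref{eq:limit}. \qed

\section{Proof of Corollary \ref{cor:clc}}

Put $\mathcal S=\sum_{i\ne j}P_{ij}^2\asymp K$. By \eqref{eq:gq}, $\mathcal C=\tau\mathcal SK^{-1/2}(1+o_P(1))$. By \eqref{eq:info}, $\I^*=\tau^2\mathcal S\langle J_j/\sigma_i^2\rangle(1+O(\tau))$. Write $V_j-re_j=(V_j-\rho_je_j)+(\rho_j-r)e_j$, where the two terms are uncorrelated. Then \eqref{eq:var} gives
\[
\Var(Q_{X,e}-rQ_{e,e}\mid\Pi)=\frac{\mathcal S}K\Big\langle\sigma_i^2s_j^2+\tfrac12\sigma_i^2\sigma_j^2(\rho_i+\rho_j-2r)^2\Big\rangle+O_P(\tau),
\]
where the remainder does not depend on $r$. Substituting these three expressions proves the result. \qed

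\end{document}
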